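# A short proof of convergence to the Brownian plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Curien and Le Gall proved that the Brownian plane is locally isometric to the Brownian map, and that it is the scaling limit both of the uniform infinite planar quadrangulation and of finite quadrangulations at all intermediate scales. We give a short proof of these theorems at full strength. The discrete part rests on the inequality $\binom{2n}{n}\le4\binom{2n-2}{n-1}$ and one quadratic equation, and uses only finite trees. The continuous part needs only one Gaussian density. The argument also gives explicit total variation bounds.

## 1. Introduction

Let $\mathcal M$ be the Brownian map and $\mathcal P$ the Brownian plane, both defined in Section 2. Let $Q_n$ be a uniform rooted planar quadrangulation with $n$ faces, and let $Q_\infty$ be the uniform infinite planar quadrangulation (UIPQ). We regard a rooted graph as a length space with edges of length one, pointed at its root vertex. Using only the vertices changes each ball by at most $1$ in Gromov–Hausdorff distance, and so does not affect scaling limits.

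For a pointed space $E$, write $\lambda E$ for $E$ with distances multiplied by $\lambda$. Write $B_r(E)$ for the closed ball of radius $r$ about the base point, with the restricted metric. Balls are elements of the Polish space $\mathbb K$ of pointed compact metric spaces up to isometry. Random boundedly compact length spaces $E_n$ converge in law to $E$ in the local Gromov–Hausdorff topology exactly when $B_r(E_n)\to B_r(E)$ in law in $\mathbb K$ for every $r$. We then write $E_n\Rightarrow E$.

We prove the two main theorems of Curien and Le Gall [9].

**Theorem 1.** *For every $\delta>0$ there are $\varepsilon>0$ and a coupling of $\mathcal M$ and $\mathcal P$ such that the pointed balls $B_\varepsilon(\mathcal M)$ and $B_\varepsilon(\mathcal P)$ are isometric with probability at least $1-\delta$. Moreover, $\lambda\mathcal M\Rightarrow\mathcal P$ as $\lambda\to\infty$.*

**Theorem 2.** *We have $k^{-1}Q_\infty\Rightarrow\mathcal P$ as the real number $k$ tends to infinity. If $k_n\to\infty$ and $k_n=o(n^{1/4})$, then $k_n^{-1}Q_n\Rightarrow\mathcal P$.*

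The same proof gives the following bounds, where $d_{\rm TV}$ is the total variation distance between laws. To our knowledge they are new. We do not claim that they are sharp.

**Theorem 3.** *For all $n\ge1$ and $r\ge0$,*

$$d_{\rm TV}\big(B_r(Q_n),B_r(Q_\infty)\big)\le(8r+12)\,n^{-1/4},\tag{1}$$

$$d_{\rm TV}\big(B_r(\mathcal M),B_r(\mathcal P)\big)\le8r.\tag{2}$$

*In particular, one can take $\varepsilon=\delta/8$ in Theorem 1.*

### Previous proofs

The proof in [9] compares the finite and infinite models near the root, once in the continuum and once in the discrete setting, and then exchanges two limits. Later work keeps this outline. Wen [16] adds the volume measure, and Baur, Miermont and Ray [2] treat maps with a boundary. Bettinelli and Miermont [4, Appendix A] recode the plane by Pitman's transform and prove convergence of the UIPQ in that coding, again by coupling with finite models. For triangulations, Budzinski [6] makes the discrete comparison without trees, using enumeration asymptotics and the scaling limits of hull perimeters and volumes. We know of no proof of Theorems 1 and 2 simpler than that of [9].

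### What is new

We also keep the outline of [9], but replace both comparisons.

**The discrete comparison is an exact inequality.** Cut a labelled tree where the path to a marked vertex first reaches label $-\ell$. Each possible outcome $\sigma$ with at most $n$ edges has probability *at least* $12^{-|\sigma|}$, and these weights sum to one over all $\sigma$. This identifies the limit and bounds the error at once.

Propositions 7 and 9 and Lemma 8 of [9] use Catalan asymptotics, a stable limit theorem, Donsker's theorem, Kesten's infinite tree, and the construction of the UIPQ from that tree [10]. We need none of these.

**The continuous comparison is made at a random radius.** We keep the volume fixed and ask only that the two spaces agree on *some* ball. The minimum of the excursion away from its ends then needs only to be positive, whereas [9, Proposition 3] computes its joint law with the ends in order to couple it. We also work only with chains that start at the root. A single barrier then replaces the three nested barriers, the cactus bound and the auxiliary distance function of [9, Lemmas 5 and 6].

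Several ingredients are borrowed. Pruning towards a marked vertex is used in [9], after a related result of Aldous [1]. A total variation rate for trees pruned at a fixed height appears in [5, Appendix A.5]. That a low label blocks short paths is the idea behind the cactus bound, and it is applied to the spine of the infinite tree in [3, 9, 10].

### Results used

For a rooted graph $Q$, let $\Gamma_j(Q)$ be the rooted subgraph formed by the paths of at most $j$ edges starting at the root vertex. We use four published results.

* **(A)** The normalized Brownian excursion is a three-dimensional Bessel bridge, that is, the norm of a Brownian bridge in $\mathbb R^3$ from $0$ to $0$ [15, Chapters XI–XII].
* **(B)** The Cori–Vauquelin–Schaeffer bijection for finite trees [8; 13, Section 5], stated in Section 3.
* **(C)** The defining property of the UIPQ (Krikun [11]): $Q_\infty$ is the local limit of $Q_n$. Thus $\Gamma_j(Q_n)\to\Gamma_j(Q_\infty)$ in law for each fixed $j$.
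* **(D)** The theorem of Le Gall [12] and Miermont [14], in its pointed form: $(9/(8n))^{1/4}Q_n\to\mathcal M$ in law in $\mathbb K$.

The deep theorem (D) is also an input to [9]. It concerns only the scale $n^{1/4}$, and we use it only in Section 4.

We also use two standard facts. Laws on a Polish space at total variation distance $p$ can be coupled to agree with probability $1-p$. The map $E\mapsto B_r(E)$ is continuous on pointed compact length spaces [7, Section 8.1].

## 2. The continuum: proof of Theorem 1

### Definitions

Each space is built from a time set $I$ and a continuous function $X:I\to[0,\infty)$ that vanishes only at $0$.

* For $\mathcal P$, take $I=\mathbb R$ and $X=|W|$, where $W$ is a two-sided Brownian motion in $\mathbb R^3$ with $W_0=0$. The two halves of $X$ are independent three-dimensional Bessel processes, and they tend to infinity.
* For $\mathcal M$, take the circle $I=\mathbb R/\mathbb Z$, with points represented in $(-\frac12,\frac12]$. Let $X$ be a normalized Brownian excursion, extended periodically.

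For $s\le t$ in $I$, put

$$\overline{st}=\overline{ts}=\begin{cases}[s,t]&\text{if }st\ge0,\\ I\setminus(s,t)&\text{if }st<0,\end{cases}\qquad m(s,t)=m(t,s)=\min_{\overline{st}}X .$$

Write $s\sim t$ if $X_s=X_t=m(s,t)$. Given $X$, the *label* process $Z$ is the continuous centered Gaussian process with covariance $m$. As part of this standard construction, almost surely $Z_0=0$, and $Z_s=Z_t$ whenever $s\sim t$.

A *chain* is a finite sequence of consecutive moves of two kinds:

* a *jump* from $s$ to a time $t\sim s$, at cost $0$;
* a *slide* from $s$ to $t$ along a compact arc $A\subset I$ with these endpoints, at cost $Z_s+Z_t-2\min_AZ$.

Let $D(s,t)$ be the infimum of the total costs of chains from $s$ to $t$. The space $\mathcal P$, respectively $\mathcal M$, is $I/\{D=0\}$ with the metric $D$, pointed at $0$. These are the definitions of [9], where $D^\circ(s,t)$ denotes the cost of the cheapest slide from $s$ to $t$. Brownian scaling shows that $\lambda\mathcal P$ has the law of $\mathcal P$.

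### One low label determines the ball

Let $y>0$, with $y<X_{1/2}$ in the case of the circle. Set

$$a_y=\min\{t:X_t\le y\},\qquad b_y=\max\{t:X_t\le y\},\qquad J_y=[a_y,b_y].$$

Then $a_y<0<b_y$, we have $X=y$ at both ends of $J_y$, and $X>y$ outside $J_y$. In particular $m(b_y,b_{y'})=\min(y,y')$, so

$$\text{given }X,\text{ the process }y\mapsto Z_{b_y}\text{ has the finite-dimensional laws of Brownian motion.}\tag{3}$$

**Lemma 4.** *In both statements below, the rule that determines the object is the same for $\mathcal P$ and for $\mathcal M$.*

1. *The restriction of $m$ to $J_y\times J_y$ is determined by $X|_{J_y}$.*
2. *If $Z_{b_y}<-3r$, the ball of radius $r$ is determined by $(X,Z)|_{J_y}$.*

*Proof.* Write $J=[a,b]$ for $J_y$. For $s,t\in J$, the set $\overline{st}$ either lies in $J$ or contains $b$. Hence $m(s,t)=\min_{\overline{st}\cap J}X$. This proves the first statement. It also shows that $a\sim b$, so $Z_a=Z_b$. For the second statement, put $\ell=-Z_b>3r$.

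We claim that *a chain from $0$ of cost less than $\ell$ stays in $J$, together with its arcs.*

A jump cannot leave $J$. Indeed, if $s\in J$ and $t\notin J$, then $\overline{st}$ contains $a$ or $b$, so $m(s,t)\le y<X_t$.

Jumps preserve labels, and a slide from $s$ along $A$ costs at least $Z_s-\min_AZ$. So every time visited or swept by the chain has label greater than $-\ell$. No slide can therefore touch $a$ or $b$, and the claim follows.

Let $D_J\ge D$ be the pseudo-metric on $J$ defined by chains that stay in $J$. By the first statement, it is determined by $(X,Z)|_J$. Suppose that $D(0,s)\le r$ and $D(0,t)\le r$, so that $D(s,t)\le2r$. Follow a nearly optimal chain from $0$ to $s$ by a nearly optimal chain from $s$ to $t$. The total cost is less than $\ell$, so both chains stay in $J$. Thus

$$s,t\in J,\qquad D_J(0,s)=D(0,s),\qquad D_J(s,t)=D(s,t).$$

The balls of radius $r$ for $D$ and $D_J$ are therefore the same pointed metric space. ∎

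*Remark.* For completeness, we check that $\mathcal P$ and $\mathcal M$ are boundedly compact length spaces. The projection from $I$ is continuous because $Z$ is, so $\mathcal M$ is compact. In $\mathcal P$, (3) gives $\inf_{y\in\mathbb N}Z_{b_y}=-\infty$, so every ball lies in the image of some compact interval $J_y$. Finally, a slide along $A$ is realized by a path of length at most its cost. From either end of $A$, the first points at which $Z$ reaches successively lower levels trace a $1$-Lipschitz path in the quotient, and these two paths meet at level $\min_AZ$.

### Proof of Theorem 1

We may assume $\delta<1$. Put $u=\delta/12$. Let $(X,Z)$ code $\mathcal P$ and let $(X',Z')$ code $\mathcal M$.

By (A), we may take $X'=|\beta|$, where $\beta$ is a Brownian bridge in $\mathbb R^3$, extended with period $1$. Let $p_t$ be the heat kernel of $\mathbb R^3$. Comparing finite-dimensional densities shows that the law of $\beta|_{[-u,u]}$ has density

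$$g=\frac{p_{1-2u}(W_u-W_{-u})}{p_1(0)}=(1-2u)^{-3/2}\exp\Big(-\frac{|W_u-W_{-u}|^2}{2(1-2u)}\Big)\ \ge\ 1-|W_u-W_{-u}|^2$$

with respect to the law of $W|_{[-u,u]}$. Their total variation distance is

$$\mathbb E(1-g)^+\le\mathbb E|W_u-W_{-u}|^2=6u=\delta/2.$$

So we can couple $X$ and $X'$ to agree on $[-u,u]$ on an event $\mathcal E$ of probability at least $1-\delta/2$.

The random variable

$$h=\tfrac12\min\Big(\min_{|t|\ge u}X_t,\ \min_{u\le|t|\le1/2}X'_t\Big)$$

is almost surely positive. On $\mathcal E$, the intervals $J_y$ with $y\le h$ lie in $[-u,u]$ and are the same for $X$ and $X'$. By Lemma 4(1), the two label processes then have the same conditional law on $J_h$. Given $(X,X')$, we sample them to agree on $J_h$ when $\mathcal E$ holds, and complete each according to its own conditional law. Off $\mathcal E$ we sample them independently.

Brownian motion takes negative values at arbitrarily small rational times. So by (3),

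$$L=\sup\{-Z_{b_y}:y\in(0,h]\cap\mathbb Q\}$$

is almost surely positive. Choose $\varepsilon>0$ with $\mathbb P(L\le3\varepsilon)\le\delta/2$. The event $\mathcal E\cap\{L>3\varepsilon\}$ has probability at least $1-\delta$, and on it Lemma 4(2) gives $B_\varepsilon(\mathcal M)=B_\varepsilon(\mathcal P)$. This is the first assertion.

By the scale invariance of $\mathcal P$, for $\lambda\ge r/\varepsilon$,

$$d_{\rm TV}\big(B_r(\lambda\mathcal M),B_r(\mathcal P)\big)=d_{\rm TV}\big(B_{r/\lambda}(\mathcal M),B_{r/\lambda}(\mathcal P)\big)\le\delta .$$

Since $r$ and $\delta$ are arbitrary, $\lambda\mathcal M\Rightarrow\mathcal P$. ∎

## 3. Quadrangulations: proof of (1)

### The bijection

A *labelled tree* is a finite rooted plane tree with integer labels on its vertices, such that the root has label $0$ and labels change by $-1$, $0$ or $1$ along each edge. Its size $|\theta|$ is its number of edges. There are $\frac{3^n}{n+1}\binom{2n}{n}$ labelled trees of size $n$.

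Given a labelled tree $\theta$ of size $n\ge1$ and a bit $\eta$, build a rooted graph $Q(\theta,\eta)$ as follows.

* The vertices are those of $\theta$, together with an extra vertex $\partial$ whose label is one less than the minimum label.
* Each corner of $\theta$ is joined by an edge to the next corner, in cyclic contour order, whose label is one less. If there is none, it is joined to $\partial$.
* The root edge is the edge drawn from the root corner, and $\eta$ says which of its ends is the root vertex.

Result (B) says that this construction gives a bijection onto the rooted quadrangulations with $n$ faces and a distinguished vertex $\partial$. All of these have $n+2$ vertices. So if $(\theta,\eta)$ is uniform, $Q(\theta,\eta)$ has the law of $Q_n$.

### Stumps

A *marked tree* is a labelled tree with a distinguished vertex. Its *spine* is the path from the root to that vertex. Let $\ell\ge1$ be an integer. An *$\ell$-stump* is a marked tree whose marked vertex has no children and is the first vertex of the spine with label $-\ell$.

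If the spine of a marked tree reaches label $-\ell$, let $v$ be the first vertex at which it does so. Deleting the strict descendants of $v$ and marking $v$ gives *the $\ell$-stump of the tree*.

**Lemma 5.** *Let $\ell\ge2$. If the marked tree $\theta$ has $\ell$-stump $\sigma$, then $\Gamma_{\ell-2}(Q(\theta,\eta))$ is a function $\Psi(\sigma,\eta)$ of $\sigma$ and $\eta$ alone.*

*Proof.* The corners of $\theta$ at the vertices of $\sigma\setminus\{v\}$ form a contour interval $J$, preceded and followed by a corner of $v$. The ordered list of these corners, with their vertices and labels, is determined by $\sigma$.

Call an edge of $Q(\theta,\eta)$ *high* if both its ends have label greater than $-\ell$. Edges to $\partial$ are not high. Labels change by at most one at each contour step, so an edge drawn from a corner of label $i$ passes only over corners of label at least $i$. Hence a high edge neither meets nor passes over a corner of $v$. It follows that a high edge with one end in $J$ is drawn entirely within $J$, and that these edges are determined by $\sigma$.

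The root edge is one of them, and the root vertex has label $0$ or $-1$. Labels change by exactly one along each edge of $Q(\theta,\eta)$. So a path of at most $\ell-2$ edges from the root vertex uses only high edges. By induction along the path, all its edges are drawn within $J$. ∎

**Lemma 6.** *The formula $\mu(\sigma)=12^{-|\sigma|}$ defines a probability measure on $\ell$-stumps. Let $S$ have law $\mu$. Let $S_n$ be the $\ell$-stump of a uniform marked tree of size $n\ge1$, or a cemetery value if there is none. Then*

$$d_{\rm TV}(S_n,S)\le\mathbb P(|S|>n)\le4\ell\,n^{-1/4}.$$

*Proof.* The number of marked trees of size $n$ is $N_n=3^n\binom{2n}{n}$, and

$$N_n/N_{n-1}=12-6/n\le12 .$$

The marked trees with stump $\sigma$ are obtained, each exactly once, by grafting an arbitrary marked tree at the marked vertex of $\sigma$ and lowering its labels by $\ell$. Therefore

$$\mathbb P(S_n=\sigma)=\frac{N_{n-|\sigma|}}{N_n}\ \ge\ 12^{-|\sigma|}\qquad\text{whenever }|\sigma|\le n.\tag{4}$$

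Summing over $|\sigma|\le n$ and letting $n\to\infty$ shows that $\mu$ has mass at most $1$.

Now give each edge the weight $x/12$, where $0\le x\le1$, and put $q=\sqrt{1-x}$. By the Catalan generating function, labelled trees have total weight $2/(1+q)$. Let $f=f(x)$ be the total weight of $1$-stumps. We have just seen that $f\le1$. Cutting the spine at its first visits to $-1,-2,\dots$ shows that $\ell$-stumps have total weight $f^\ell$.

A $1$-stump consists of its first spine edge, a labelled tree on each side of that edge at the root, and the part above that edge. According as the edge leads to label $-1$, $0$ or $1$, this last part is a single vertex, a $1$-stump or a shifted $2$-stump. Hence

$$f=\frac{x}{12}\Big(\frac{2}{1+q}\Big)^2(1+f+f^2)=\frac{1-q}{1+q}\cdot\frac{1+f+f^2}{3},$$

and so

$$(1-f)^2=(1+f+f^2)-3f=\frac{2q}{1+q}\,(1+f+f^2)\le6\sqrt{1-x}.$$

Taking $x=1$ gives $f(1)=1$, so $\mu$ is a probability measure. Taking $x=1-1/n$ gives

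$$(1-e^{-1})\,\mathbb P(|S|>n)\le\mathbb E\big[1-x^{|S|}\big]=1-f^\ell\le\ell(1-f)\le\sqrt6\,\ell\,n^{-1/4}.$$

Since $\sqrt6/(1-e^{-1})<4$, this is the second inequality of the lemma. The first follows from (4):

$$d_{\rm TV}(S_n,S)=\sum_\sigma\big(\mu(\sigma)-\mathbb P(S_n=\sigma)\big)^+\le\mathbb P(|S|>n).\qquad∎$$

### Proof of (1)

Put $j=\lceil2r\rceil$ and $\ell=j+2\le2r+3$. Forgetting the mark of a uniform marked tree of size $n$ gives a uniform labelled tree. With $\eta$ an independent fair bit, Lemmas 5 and 6 therefore give

$$d_{\rm TV}\big(\Gamma_j(Q_n),\Psi(S,\eta)\big)\le4\ell\,n^{-1/4}\le(8r+12)\,n^{-1/4}\qquad\text{for all }n\ge1.$$

Letting $n\to\infty$ and using (C), we see that $\Psi(S,\eta)$ has the law of $\Gamma_j(Q_\infty)$.

In any rooted graph $Q$, a geodesic between two points of $B_r(Q)$ stays within distance $2r\le j$ of the root. So $B_r(Q)=B_r(\Gamma_j(Q))$, and (1) follows. ∎

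## 4. Proof of Theorem 2 and of (2)

Fix $r\ge0$ and a continuous function $F:\mathbb K\to[0,1]$. For a random pointed space $E$, write $\langle E\rangle=\mathbb E\,F(B_r(E))$. Applying (1) at radius $rk$ gives, for all $n\ge1$ and $k>0$,

$$\big|\langle k^{-1}Q_n\rangle-\langle k^{-1}Q_\infty\rangle\big|\le(8rk+12)\,n^{-1/4}.\tag{5}$$

Fix $\lambda>0$, take $n=\lceil\frac98(\lambda k)^4\rceil$, and let $k\to\infty$. By (D), $k^{-1}Q_n$ converges in law to $\lambda\mathcal M$, so $\langle k^{-1}Q_n\rangle\to\langle\lambda\mathcal M\rangle$. Since $n^{1/4}\ge\lambda k$, (5) gives

$$\limsup_{k\to\infty}\big|\langle k^{-1}Q_\infty\rangle-\langle\lambda\mathcal M\rangle\big|\le\frac{8r}{\lambda}.\tag{6}$$

By Theorem 1, $\langle\lambda\mathcal M\rangle\to\langle\mathcal P\rangle$ as $\lambda\to\infty$. Hence $\langle k^{-1}Q_\infty\rangle\to\langle\mathcal P\rangle$. Since $r$ and $F$ are arbitrary, $k^{-1}Q_\infty\Rightarrow\mathcal P$.

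If $k_n\to\infty$ and $k_n=o(n^{1/4})$, the right side of (5) with $k=k_n$ tends to $0$. So $k_n^{-1}Q_n\Rightarrow\mathcal P$ as well. This proves Theorem 2.

Finally, (6) with $\lambda=1$ now reads $|\langle\mathcal P\rangle-\langle\mathcal M\rangle|\le8r$. The total variation distance between Borel laws on a metric space is the supremum of such differences over continuous $F$ with values in $[0,1]$. This proves (2) and completes the proof of Theorem 3. ∎
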